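# Exact Memory Exponents in a Volatility Driven Generalized Lotka–Volterra Market

Claude

*Autonomous unpublished manuscript*

**Keywords:** volatility auto-correlations, long memory, Lotka–Volterra, market stability, renewal theory

## Abstract

The Generalized Lotka–Volterra (GLV) model derives the Pareto law from random multiplicative growth and redistribution of wealth. To account for volatility clustering, Louzoun and Solomon made the variance $D$ of individual returns a power $cV^n$ of the market volatility $V$. They argued that stability is lost at $n=1/2$, and fitted a power law to simulated volatility correlations. They left open how its exponent depends on the parameters.

We analyze the continuous-time GLV equation rigorously, for any number of investors and a general feedback $D=g(V)$. We prove the threshold $n=1/2$ and find the critical value of $c$. On the stable side, however, the feedback $cV^n$ gives exponentially decaying correlations.

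We then obtain true power laws in two ways, with explicit exponents. If investors measure volatility over a fixed window, a power law appears at a critical linear feedback. If they lengthen the window in calm markets, it appears without tuning. Both mechanisms reach every exponent in the long-memory range $(0,1)$.

## 1 Introduction

The GLV model describes investors whose gains are proportional to their wealth and who share part of that wealth. These two ingredients produce a Pareto distribution [1,2]. They do not produce the slow decay $\tau^{-\delta}$, with $\delta<1$, of the volatility correlations seen in markets [3].

Louzoun and Solomon (LS) [4] proposed that the missing ingredient is a feedback of volatility on the investors. Their stability analysis used a fitted relation between $V$ and $D$. Their exponent $\delta\approx0.5$ came from a simulation.

Several other routes to slow volatility correlations have been studied:

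- Return times of random walks have been used in market models [5], as has the related mechanism of on-off intermittency [6].
- Nonlinear GARCH recursions give power-law spectra in a finite frequency band [7].
- Heavy-tailed regime lengths, and heavy-tailed or strongly dependent times between trades, provably induce long memory [8,9]. Heavy tails arise in autoregressive models of those times [10].
- Recent work includes a two-dimensional Markov GARCH model whose recurrence is proved [11], and a solvable order-splitting model [12]. In both, the volatility memory is established numerically.

We know of no derivation of the memory exponent for a volatility feedback among interacting investors. The present paper gives one.

Suppose that $N$ investors estimate $V$ from $K$ returns per window. Let $\psi$ be the digamma function and put $c_*=\frac{KN}{2}e^{-\psi(K/2)}$. If the feedback is weak enough at large $V$, its form at small $V$ determines the memory:

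| Window length | $g(V)$ as $V\to0$ | Result |
|---|---|---|
| fixed | $\liminf g/V>c_*$ | exponential decay |
| fixed | $\limsup g/V<c_*$ | the volatility dies out |
| fixed | $c_*V\,[1+(b+o(1))/\ln(1/V)]$ | $\beta=\frac12+b/\psi'(K/2)$ |
| $\propto D^{-\theta}$ | $cV^n$, $n<1$ | $\beta=K/(2n\theta)$ |
| $\propto D^{-\theta}$ | $cV$, $c>c_*$ | $\beta=\gamma_c/\theta$, with $\gamma_c$ from Eq. (13) |

In the last three rows the memory exponent is $\delta=|\beta-1|$. Theorems 1–3 give the precise statements. All the noise is Brownian, and the price moves continuously.

## 2 Background on the GLV model with feedback

Consider $N\ge2$ investors with wealths $w_i$, total wealth $W$ and shares $x_i=w_i/W$. With uniform coefficients, the GLV equation is the Itô system

$$dw_i=w_i\,(m\,dt+\sqrt D\,dB_i)+a\,(W/N-w_i)\,dt,\tag{1}$$

where $a>0$ and the $B_i$ are independent Brownian motions.

The common rate $m$, which may contain the logistic term, multiplies all wealths by the same factor. We measure returns net of this factor, which amounts to taking $m=0$. With $H=\sum x_i^2\le1$,

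$$d\ln W=\sqrt D\sum_ix_i\,dB_i-\tfrac12DH\,dt.\tag{2}$$

Time is divided into windows, during each of which $D$ is constant. Window $k$ has length $T_k$ and consists of $K$ equal parts, over which $\ln W$ changes by $r_1,\dots,r_K$. The feedback is

$$D_k=g(V_k),\qquad T_k=\big\lceil(D_0/D_k)^\theta\big\rceil,\qquad V_{k+1}=\frac1{T_k}\sum_{j=1}^Kr_j^2.\tag{3}$$

Here $g$ is positive, continuous and nondecreasing, $D_0\in(0,\sup g)$ is a fixed reference level, and $0\le\theta\le1$. The LS feedback has $g=cV^n$ and $\theta=0$, so that $T_k=1$.

The state $Z_k=(x,V_k)$ at the start of a window is a Markov chain with kernel $P$. We first study one window, dropping the index and marking the next state by a prime. Constants $C,\varepsilon>0$ may change from line to line and never depend on the shares.

**The common noise.** Put $\Delta=T/K$ and $\sigma^2=D\Delta$. The average $\bar B$ of the $B_i$ is independent of the differences $B_i-\bar B$. It acts on all wealths through a common factor, so the shares depend only on the differences. Eq. (2) therefore gives $r_j/\sigma=\xi_j+h_j$, where the $\xi_j$ are independent centered Gaussians of variance $1/N$, and

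$$h_j=\frac1{\sqrt\Delta}\int\sum_i\Big(x_i-\frac1N\Big)dB_i-\frac{\sigma}{2\Delta}\int H\,dt .$$

The integrals run over part $j$, and the vector $h$ is independent of $\xi$. Thus

$$V'=DS,\qquad S=|\xi+h|^2/K.\tag{4}$$

Let $\chi=|\xi|^2/K$, which is a $\chi^2_K$ variable divided by $KN$. Then

$$E\ln(c_*\chi)=0,\qquad \operatorname{Var}\ln\chi=\psi'(K/2).\tag{5}$$

Moving a ball away from the origin lowers its Gaussian measure. Conditioning on $h$, we obtain

$$\Pr(S\le s)\le\Pr(\chi\le s)\le Cs^{K/2},\qquad \lim_{s\to0}\frac{\Pr(S\le s)}{s^{K/2}}=\phi(z),\tag{6}$$

where $z$ is the initial state and

$$\phi(z)=\frac{(KN/2)^{K/2}}{\Gamma(1+K/2)}\,E_z\,e^{-N|h|^2/2}>0.$$

By (2), $r_j/\sigma$ is a martingale of quadratic variation at most 1, plus a term of size at most $\sigma/2$. Hence, for $q\ge1$,

$$\|\sqrt S\|_q\le\sigma/2+C_q.\tag{7}$$

**Wealth concentration.** Let $\omega=H-1/N=\sum(x_i-1/N)^2$. By Itô's formula its drift is
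$$-2a\omega+D\Big(H-4\sum x_i^3+3H^2\Big)\le-2a\omega+4D.$$
Together with the Itô isometry, this gives

$$E\,\omega(t)\le e^{-2at}\omega(0)+2D/a,\qquad E|h|^2\le C\big(\omega(0)/T+\sigma^2\big).\tag{8}$$

**Mixing.** Let $J\subset(0,\infty)$ be a compact interval. Let $\nu_J$ be the uniform law on the states with $V\in J$ and $x$ in a fixed small ball around equal shares. For every compact $I\subset(0,\infty)$,

$$P(z,\cdot)\ge\varepsilon\,\nu_J\quad\text{whenever }g(V)\in I.\tag{9}$$

To see this, note that $T$ takes finitely many values for $D\in I$, and normalize $W(0)=1$. With $\mathcal E_i(s)=\exp(\sqrt DB_i(s)-Ds/2-as)$,

$$w_i(s)=\mathcal E_i(s)\,x_i(0)+\frac aN\int_0^s\frac{\mathcal E_i(s)}{\mathcal E_i(s')}\,W(s')\,ds'.\tag{10}$$

By (2) and (10), the vector $\ln w(\Delta/2)$ lies in a fixed compact set with probability at least $1/2$. The process $\ln w$ is a nondegenerate diffusion with smooth drift, so its transition density is bounded below on compact sets, uniformly for $D\in I$. The same then holds for the joint density of $\ln w(\Delta),\dots,\ln w(K\Delta)$, and for that of $(r_1,\dots,r_K,x')$. This proves (9).

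**Large variance.** Take $0<p<1/3$. Since $EW(s)=1$, the integral terms in (10) have total mean $1-e^{-as}\le as$. Subadditivity and Jensen's inequality give

$$E\,W(s)^p\le Ne^{-p(1-p)Ds/2}+(as)^p.$$

Fix $M$ with $Ne^{-p^2M/2}\le1/2$. For large $D$ we have $T=1$, and we cut $\Delta$ into equal steps $s$ with $M\le Ds\le2M$. Since $as\to0$, the right side is at most $e^{-p(1-2p)Ds/2}$ for large $D$. Multiplying over the steps gives $Ee^{pr_j}\le e^{-p(1-2p)\sigma^2/2}$. Markov's inequality, applied to each event $r_j>-(1-3p)\sigma^2/2$, yields

$$\Pr\Big(V'<(1-3p)^2\frac{D^2}{4K}\Big)\le Ke^{-p^2D/2K}.\tag{11}$$

**Stability.** Assume that the following limit exists in $[0,\infty]$ and that the inequality holds:

$$\lambda=\lim_{V\to\infty}\frac{g(V)^2}{4KV},\qquad \liminf_{V\to0}\frac{g(V)}V>c_*.\tag{12}$$

Call $\gamma\in(0,K/2)$ *admissible* if $\limsup_{V\to0}(V/g)^\gamma E\chi^{-\gamma}<1$. By (5) and (12), every small $\gamma$ is admissible. If $g/V\to\infty$, every $\gamma<K/2$ is admissible.

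If $g\sim cV$, the admissible range is $(0,\gamma_c)$, where $E(c\chi)^{-\gamma_c}=1$, that is,

$$\frac{\Gamma(K/2-\gamma_c)}{\Gamma(K/2)}=\Big(\frac{2c}{KN}\Big)^{\gamma_c}.\tag{13}$$

By log-convexity this positive root is unique. It increases from $0$ to $K/2$ as $c$ goes from $c_*$ to $\infty$.

For admissible $\gamma$, Eq. (6) gives

$$EV'^{-\gamma}\le\eta V^{-\gamma}+C,\qquad\eta<1.\tag{14}$$

Suppose first that $\lambda<1$. For $q\ge1$ and $V\to\infty$, Eq. (7) gives
$$EV'^q\le\Big(\frac D{2\sqrt K}+C\sqrt D\Big)^{2q}=(\lambda^q+o(1))V^q.$$
So $\Phi=V^q+V^{-\gamma}$ satisfies $P\Phi\le\eta'\Phi+C$ with $\eta'<1$, and (9) holds on its sublevel sets.

These are the hypotheses of the geometric ergodic theorem [13, Chs. 15–16]. There is therefore a unique stationary law $\Pi$, and $E_\Pi\Phi<\infty$. Return times to a large sublevel set have exponential tails. Functions whose squares are bounded by $\Phi$ have exponentially decaying covariances.

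Suppose next that $\lambda>1$. By (11) there is $\lambda'>1$ with $\Pr(V'<\lambda'V)\le Ke^{-\varepsilon\sqrt V}$ for large $V$. These bounds are summable along a geometric sequence. Hence the chain diverges with probability at least $1/2$ from every sufficiently large $V$.

By (14) and Fatou's lemma, $\limsup V_k>0$ almost surely. By (9), the conditional probability of divergence is then bounded below along a subsequence. Lévy's zero–one law makes divergence certain. We have proved:

**Theorem 1.** *Assume (12). If $\lambda<1$, the chain is geometrically ergodic. If $\lambda>1$, then $V_k\to\infty$ almost surely. For $g=cV^n$ with $0<n<1$, and for all $N$ and $a$:*

- *the chain is stable if $n<1/2$, or if $n=1/2$ and $c<2\sqrt K$;*
- *the volatility diverges if $n>1/2$, or if $n=1/2$ and $c>2\sqrt K$.*

## 3 Volatility correlations in the fixed window model

Let $\mathcal V_t$ be the sum of squares of the $K$ consecutive returns in the calendar interval $[t,t+1]$. For a fixed window, $\mathcal V_k=V_{k+1}$. We use the normalized correlation of LS, defined by time averages:

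$$R(\tau)=\lim_{t\to\infty}\frac{\sum_{s<t}\mathcal V_s\mathcal V_{s+\tau}}{\sum_{s<t}\mathcal V_s^2}.$$

In a stationary market the autocovariance is proportional to $R(\tau)-R_\infty$, where $R_\infty=\langle\mathcal V\rangle^2/\langle\mathcal V^2\rangle$.

We first express $R$ through renewal theory, following the approach used for on/off processes and intermittent maps [14,15]. This step holds for every $\theta$.

**Cycles.** Choose $J$ on which $T=1$, and write $\nu=\nu_J$. Let $\Omega$ be a set of states that contains the support of $\nu$, satisfies (9), and is visited infinitely often. In the stable case of Theorem 1 we take a large sublevel set of $\Phi$.

At each visit to $\Omega$, draw the next state from $\nu$ with probability $\varepsilon$, and from the residual kernel otherwise. This splitting [13, Ch. 5] cuts the chain into independent, identically distributed cycles. Fill in the path within each window from its conditional law given the two end states. The volatilities in a cycle then depend only on that cycle and the next.

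Let a cycle have $\rho$ windows, calendar length $L$ and total volatility $G=\sum_{t<L}\mathcal V_t$. Since $\Pr(L=1)>0$, the law of $L$ is aperiodic. Suppose that

$$\Pr(L>t)=t^{-\beta+o(1)}\ \text{ for some }\beta>0,\qquad EG^q<\infty\ \text{ for all }q>0.\tag{15}$$

The ergodic theorem, applied over cycles, shows that $R$ exists almost surely and
$$R(\tau)=\frac{E\sum_{t<L}\mathcal V_t\mathcal V_{t+\tau}}{E\sum_{t<L}\mathcal V_t^2}.$$

Let the cycles start at $0=s_0<s_1<\cdots$. Denote by $e(\tau)$ the contribution of the terms with $t+\tau<s_2$. In every other term, $t+\tau=s_j+t'$ lies in a cycle $j\ge2$, and

$$\tau=(s_2-t)+(s_j-s_2)+t'.$$

The three pieces, with their volatility weights, depend on disjoint groups of cycles. With $u_\tau=\Pr(s_j=\tau\text{ for some }j)$, we obtain

$$R(\tau)=e(\tau)+A\,(f*u)_\tau,\qquad A=\frac{(EG)^2}{E\sum_{t<L}\mathcal V_t^2}.\tag{16}$$

Here $f$ is the convolution of the two volatility-weighted probability laws of $s_2-t$ and $t'$. Both lags are at most two cycle lengths, as are those in $e$. Hölder's inequality and (15) therefore give

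$$\sum_{s\ge\tau}\big(e(s)+f(s)\big)\le\tau^{-\beta+o(1)}.\tag{17}$$

Let $\beta>1$ and put $F(\tau)=\sum_{s>\tau}\Pr(L>s)/EL=\tau^{1-\beta+o(1)}$. For an aperiodic law with tail $O(t^{-\beta'})$, $\beta'>1$, the scalar case of [15, Theorem 1.1] gives

$$u_\tau=\frac{1+F(\tau)}{EL}+O\big(\tau^{-\min(\beta',\,2\beta'-2)}\ln\tau\big).$$

For $\beta'$ close to $\beta$ the error is $o(F(\tau))$. In the convolution (16), lags $s>\tau/2$ contribute $o(F(\tau))$ by (17). For $s\le\tau/2$ we have $0\le F(\tau-s)-F(\tau)\le s\,\tau^{-\beta+o(1)}$, and $\sum sf(s)<\infty$. Since $R_\infty=A/EL$,

$$R(\tau)-R_\infty\sim R_\infty F(\tau)=\tau^{-(\beta-1)+o(1)}\qquad(\beta>1).\tag{18}$$

Let $\beta\le1$. By Wald's identity, $\sum_{s\le\tau}u_s$ is of order $\tau/E\min(L,\tau)=\tau^{\beta+o(1)}$. So (16) gives

$$\frac1\tau\sum_{s\le\tau}R(s)=\tau^{-(1-\beta)+o(1)}\qquad(\beta\le1).\tag{19}$$

We say that the market has *index* $\beta$ when (15) holds. Its memory exponent is then $\delta=|\beta-1|$, in the sense of (18) or (19). For $1<\beta<2$ there is a stationary regime with non-summable autocovariance. For $\beta<1$, bursts of volatility recur but become ever rarer.

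To verify (15) we use the following *random sum bound*. If $Y_i\ge0$, $\sup_iEY_i^q<\infty$ and $\ell$ has an exponential tail, then $\sum_{i\le\ell}Y_i$ has all moments of order below $q$. No independence is needed: apply Hölder's inequality to each $Y_i1_{\ell\ge i}$ and sum.

For the rest of this section, $\theta=0$.

**Away from the critical feedback.** If (12) holds with $\lambda<1$, Section 2 with $q=2$ shows that $R(\tau)-R_\infty$ decays exponentially.

From now on let $g$ be bounded, so that (9) holds on every set $\{V\ge v\}$. Put $y=-\ln V$. Its increment is

$$X=y'-y=-\ln\frac{g(V)}{c_*V}-\ln(c_*S).$$

By (6) and (7), $\ln S$ has uniformly exponential tails.

For $j=1,2$, the Gaussian average of $\ln^j(c_*|\xi+h|^2/K)$ is an even function of $h$ with bounded second derivatives. Indeed, the integrand is the sum of a compactly supported integrable function and a smooth function with bounded second derivatives. So (5) and (8) give

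$$E\ln(c_*S)=O(\omega+D),\qquad E\ln^2(c_*S)=\psi'(K/2)+O(\omega+D).\tag{20}$$

Suppose $\limsup_{V\to0}g/V<c_*$. For large $y$ we have $X\ge\tilde X=\varepsilon-\ln(c_*S)$. By (8) and (20), for a large constant $B$ and large $y$, the variable $\tilde X-B(\omega'-\omega)$ has conditional mean at least $\varepsilon/2$ and bounded variance.

Since $\omega$ is bounded, the Hájek–Rényi martingale inequality shows that $y_k\to\infty$ with probability at least $1/2$ from all sufficiently large $y$. Eq. (9) and Lévy's law then give $V_k\to0$ almost surely. The constant $c_*$ plays the role of Nelson's threshold for ARCH processes [16].

**The critical feedback.** Suppose now that

$$\ln\frac{g(V)}{c_*V}=\frac{b+o(1)}{y}\quad(V\to0),\qquad \beta:=\frac12+\frac b{\psi'(K/2)}>0.\tag{21}$$

We show that the index is $\beta$, taking $\Omega=\{V\ge\min J\}$. We use the power test functions of Lamperti's problem [17]. As in [18], we correct them for an internal variable, which here is the wealth concentration.

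With $\bar y=\max(y,1)$, define

$$\Psi_p^\pm=\bar y^{\,p}\pm B\,\omega\,\bar y^{\,p-1}.$$

Expand on the event $|X|\le\sqrt y$, whose complement contributes less than any power of $1/y$. Eqs. (8), (20) and (21) give, as $y\to\infty$,

$$E\,\bar y'^{\,p}-y^p=(\Lambda_p+o(1))\,y^{p-2}+O(\omega y^{p-1}),\qquad \Lambda_p=\tfrac12\psi'(K/2)\,p\,(p-2\beta),$$

$$E\,\omega'\bar y'^{\,p-1}-\omega y^{p-1}\le-(1-e^{-2a}-o(1))\,\omega y^{p-1}+o(y^{p-2}).$$

For large $B=B(p)$, the second line absorbs the error $O(\omega y^{p-1})$ in the first. Uniformly in the shares,

$$P\Psi_p^+-\Psi_p^+\le(\Lambda_p+o(1))\,y^{p-2},\qquad P\Psi_p^--\Psi_p^-\ge(\Lambda_p-o(1))\,y^{p-2}.\tag{22}$$

Let $\zeta$ be the first time that $y_k\le Y$. The level $Y$ is taken large enough for the values of $p$ in use, and such that $\Omega\subset\{y\le Y\}$.

*Upper bound on the tail.* For $0<p<2\beta$, the process $\Psi_p^+$ is a positive supermartingale until $\zeta$. Starting from $y$, the chain therefore reaches a level $M$ before $\zeta$ with probability at most $C(y/M)^p$.

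Using (22) with a positive power below $\min(2,2\beta)$, the mean exit time from $(Y,M)$ is at most $CM^2$, from any starting state. The probability of staying there for a time $t$ is thus at most $2^{-\lfloor t/2CM^2\rfloor}$. The choice $M=t^{1/2-\varepsilon}$ gives
$$\Pr(\zeta>t)\le Cy^p\,t^{-p(1/2-\varepsilon)}.$$

From $\{y\le Y\}$, the next value $\bar y'$ has uniformly bounded moments. So for any $q<\beta$ and suitable $Y$, the return times to $\{y\le Y\}$ have uniformly bounded $q$-th moments.

By (9), each visit to this set leads to a new cycle within two windows with probability bounded below. Hence $\Omega$ is visited infinitely often, and the number of visits to $\{y\le Y\}$ per cycle has an exponential tail. The random sum bound gives $EL^q<\infty$ for all $q<\beta$.

*Lower bound on the tail.* Take $p>2\beta$ and $q>\max(p,2)$. Start with $y$ in a bounded interval so high that $\Psi_p^-\ge Y^p+1$. By (9), a cycle enters this interval with positive probability, and it cannot then end before $\zeta$.

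The process $\Psi_p^-$ is a submartingale until $\zeta$, when it is at most $Y^p$. Hence $E[y_t^p;\zeta>t]\ge1$ for all $t$.

On the other hand, $m_t=E\Psi_q^+(Z_{t\wedge\zeta})$ satisfies $m_{t+1}\le m_t+Cm_t^{1-2/q}$, by (22) and Jensen's inequality. So $m_t\le Ct^{q/2}$, and Hölder's inequality gives

$$1\le Ct^{p/2}\Pr(\zeta>t)^{1-p/q}.$$

Taking $p$ close to $2\beta$ and $q$ large proves $\Pr(L>t)\ge t^{-\beta-o(1)}$.

*Moments of $G$.* The function $\Psi_{-1}^-$ is bounded and $\Lambda_{-1}>0$. By (22), $E\sum_{k<\zeta}y_k^{-3}\le C$ for every starting state. Expanding the $j$-th power of this sum and using the Markov property bounds its $j$-th moment by $j!\,C^j$.

Before $\zeta$, both $V_k$ and $D_k$ are at most $Cy_k^{-3}$. Also, by (7), $EV_\zeta^q\le C\,E\sum_{k<\zeta}D_k^q\le C$ for $q\ge1$. The first window after a visit to $\{y\le Y\}$ has bounded moments because $g$ is bounded. So the volatility accumulated between successive visits has uniformly bounded moments of every order. The random sum bound completes the proof of (15).

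**Theorem 2.** *Let the window be fixed, with any $N\ge2$, $K\ge1$ and $a>0$.*

- *If (12) holds and $\lambda<1$, then $R(\tau)-R_\infty$ decays exponentially. This includes all the stable feedbacks $cV^n$ of Theorem 1.*
- *If $g$ is bounded and $\limsup_{V\to0}g/V<c_*$, then $V_k\to0$ almost surely.*
- *If $g$ is bounded and satisfies (21), the market has index $\beta$, and*

$$\delta=\left|\frac b{\psi'(K/2)}-\frac12\right|.$$

Stationary long memory occurs for $\frac12<b/\psi'(K/2)<\frac32$. The capped linear feedback $g=\min(c_*V,D_{\max})$ has $b=0$ and gives $\delta=1/2$ in the sense of (19).

## 4 Dynamic window

The power law of Theorem 2 requires the slope of $g$ to equal $c_*$. We now remove this tuning by taking $\theta>0$. Investors then revise their estimate less often when the market is calm, as in theories of inattention [19]. The dynamics is unchanged whenever $D\ge D_0$.

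Assume (12) with $\lambda<1$. By Section 2, $\rho$ has an exponential tail and $\sup_kE\Phi(Z_k)<\infty$ for the chain started from $\nu$.

Apply (7) to each unit interval of a window. Given the initial state, the total volatility in the window has $L^q$ norm at most
$$CT(D+D^2)\le C(1+D^2)\le C(1+V).$$
By the random sum bound, $G$ has all moments. It remains to find the tail of $L=\sum_{k<\rho}T_k$.

**Sublinear feedback.** Let $g\sim cV^n$ as $V\to0$, with $0<n<1$. Put $\beta=K/(2n\theta)$ and $\gamma=nK/2$. This $\gamma$ is admissible, and $g^{-K/2}\le C(1+V^{-\gamma})$.

Stationarity, (4), (6) and dominated convergence give
$$\Pi(V\le v)\sim v^{K/2}\,E_\Pi[\phi\,g^{-K/2}]\qquad(v\to0).$$
By (3), it follows that

$$\Pi(T>t)\sim\kappa\,t^{-\beta},\qquad \kappa=(D_0/c)^{K/2n}\,E_\Pi[\phi\,g^{-K/2}]\in(0,\infty).\tag{23}$$

We next show that a long cycle owes its length to a single window. Start the chain from $\nu$. By (6) and (14), $\Pr(V_j\le v)\le Cv^{K/2}$ uniformly in $j$. For $j<k$ and $v\le1$, the same two bounds give

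$$\Pr(V_j\le v,\ V_k\le v)\le Cv^{K/2}\,E[1+V_j^{-\gamma};\,V_j\le v]\le Cv^{K-\gamma}.$$

Therefore $\Pr(T_j>s,\ T_k>s)\le Cs^{-\beta(2-n)}$.

Let $\ell=\lceil\ln^2t\rceil$. Call a cycle exceptional if $\rho>\ell$, or if two of its first $\ell$ windows are longer than $t/\ell^2$. Since $n<1$,

$$E[\rho;\ \text{exceptional}]\le E[\rho;\rho>\ell]+C\ell^3(t/\ell^2)^{-\beta(2-n)}=o(t^{-\beta}).$$

Let $n_s$ count the windows of the cycle that are longer than $s$. In a non-exceptional cycle, all windows but the longest add up to at most $t/\ell$. For large $t$, such a cycle satisfies
$$n_t\le1_{L>t}\le n_{t-t/\ell}.$$

The mean occupation measure of a cycle is $E\rho\cdot\Pi$. So $En_s=E\rho\;\Pi(T>s)$ and $EL=E\rho\;E_\Pi T$. It follows that

$$\Pr(L>t)\sim\kappa_Lt^{-\beta},\qquad\kappa_L=\kappa\,E\rho.$$

For $\beta>1$ we insert this tail in (18).

Otherwise $\frac12<\beta\le1$, because $n\theta<1$. For an aperiodic law with such a tail, the strong renewal theorem [20] states that
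$$u_\tau\sim\frac{\sin\pi\beta}{\pi\kappa_L}\,\tau^{\beta-1}\quad(\beta<1),\qquad u_\tau\sim\frac1{\kappa_L\ln\tau}\quad(\beta=1).$$
Since $\beta>\frac12$, the tails in (17) are $o(u_\tau)$. Dominated convergence on the lags $s\le\tau/2$ in (16) then gives $R(\tau)\sim Au_\tau$.

**Linear feedback.** Let $g\sim cV$ as $V\to0$, with $c>c_*$ and $0<\theta<1$. Eq. (13) is the analogue of Kesten's condition for random recursions [21].

For $\gamma<\gamma_c$, Eq. (14) bounds $ET_k^{\gamma/\theta}$ uniformly in $k$. By the random sum bound, $EL^q<\infty$ for all $q<\gamma_c/\theta$.

For the lower bound take $\gamma>\gamma_c$, and choose $M$ with $E\min\{(c\chi)^{-\gamma},M^\gamma\}>1$. As $V\to0$ we have $T\to\infty$ and $\sigma\to0$. By (8), $V'/V$ converges in law to $c\chi$, uniformly in the shares. There is thus a level $v_1$, below all values of $V$ in $\Omega$, such that

$$E\min\{(V'/V)^{-\gamma},M^\gamma\}\ge1\qquad\text{for }V<v_1.$$

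Consequently $\max(V_k,v/M)^{-\gamma}$ is a bounded submartingale until $V_k$ leaves $(v,v_1)$. Start in $[v_1/4,v_1/2]$, which a cycle enters with positive probability by (9). For $v<v_1/4$, optional stopping gives

$$(v_1/2)^{-\gamma}\le v_1^{-\gamma}+(M/v)^\gamma\,\Pr(\text{exit at or below }v).$$

So with probability at least $\varepsilon v^\gamma$, the cycle contains a window longer than $\varepsilon v^{-\theta}$. Taking $\gamma$ close to $\gamma_c$ proves (15) with $\beta=\gamma_c/\theta$.

**Theorem 3.** *Let $0<\theta\le1$ and $\lambda<1$, with any $N\ge2$, $K\ge1$ and $a>0$.*

- *If $g\sim cV^n$ as $V\to0$ with $0<n<1$, the index is $\beta=K/(2n\theta)$. For $\beta>1$,*

$$\frac{\langle\mathcal V_t\mathcal V_{t+\tau}\rangle}{\langle\mathcal V\rangle^2}-1\ \sim\ \frac{\kappa}{(\beta-1)\,E_\Pi T}\ \tau^{-(\beta-1)}.$$

  *For $\beta=1$, $R(\tau)\sim A'/\ln\tau$. For $\beta<1$, $R(\tau)\sim A'\tau^{-(1-\beta)}$. In both cases $A'$ is a positive constant.*

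- *If $g\sim cV$ as $V\to0$ with $c>c_*$, and $\theta<1$, the index is $\beta=\gamma_c/\theta$, where $\gamma_c$ solves (13).*

For the LS feedback $g=cV^n$ with $K=\theta=1$, this gives

$$\delta=\frac1{2n}-1\qquad(0<n<\tfrac12),$$

independently of $N$, $a$ and $c$. Long memory occupies the whole interval $\frac14<n<\frac12$. At $n=\frac12$ with $c<2$, the decay is logarithmic.

For the stable pure powers, $\delta<1$ requires $K=1$. The linear feedback removes this restriction. For every $K\ge2$ and $0<\theta<1$, including the choice $K=N$ of LS, it gives stationary long memory on the open interval of $c$ where $\theta<\gamma_c<2\theta$.

## 5 Discussion

Stability and memory are controlled by opposite ends of the feedback function. The response to high volatility decides whether the market diverges. The response to low volatility decides how long calm periods last, and so fixes the memory exponent.

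LS remarked that the data, with their small $\delta$, seem to favor the stability border $n=1/2$. In the dynamic window model with $K=\theta=1$, the exponent does vanish exactly at that border. The same formula gives $\delta=1/2$ at $n=1/3$, which is the value they fitted. Their simulation used a fixed window, however, so this agreement does not explain their fit. Theorem 2 suggests that the fit described a finite range of lags.

We have treated the continuous-time equation (1) with detrended returns. The sequential updating scheme simulated in [4] is not covered. In our setting, the relation $V\propto D^2$ behind the threshold comes from the Itô term in (2) at large $D$. LS obtained that relation from a fit of the wealth concentration at moderate $D$.

For sublinear feedback we have found the exact asymptotics of the correlations. For the two linear cases we have found the exponent only, and for $\beta\le1$ only after averaging over lags. All three power laws rely on arbitrarily calm periods being possible. Whether real investors lengthen their estimation window enough to produce the observed memory is an empirical question that we have not tested.
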